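\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\adh}{\sigma}
\newcommand{\Pot}{\Phi}
\newcommand{\Grow}{\textsc{Grow}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Unbreakable decompositions from Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cygan, Komosa, Lokshtanov, Pilipczuk, Pilipczuk, Saurabh, and Wahlstr\"om: in time $2^{\Oh(k\log k)}n^{\Oh(1)}$ one can compute a compact tree decomposition of an $n$-vertex graph such that
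\begin{itemize}
\item no adhesion has more than $k$ vertices, and
\item all bags are $(i,i)$-unbreakable, simultaneously for all $1\leq i\leq k$.
\end{itemize}
The algorithm is deterministic. Apart from elementary properties of tree decompositions, the proof uses only Menger's theorem and the augmenting path algorithm.

There are two simplifications. A potential that charges each node only for the vertices it introduces reduces the analysis of a refinement step to convexity. A branching rule that follows disjoint paths replaces color coding in the search for a separation that breaks a bag.
\end{abstract}

\section{Introduction}

Many parameterized algorithms for cut problems split the graph along small separations until what remains is highly connected. Kawarabayashi and Thorup~\cite{KT11} did this recursively for \textsc{$p$-Way Cut}, and Chitnis et al.~\cite{CCHPP16} developed their scheme into the technique of randomized contractions. To solve \textsc{Minimum Bisection}, Cygan et al.~\cite{CLPPS19} recorded all the splits in one tree decomposition, whose adhesions are small and whose bags are highly connected. We use the notion of high connectivity from~\cite{CKL21}.

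A \emph{separation} of a graph $G$ is a pair $(A,B)$ of sets with union $V(G)$ such that no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$.

\begin{definition}[unbreakability]
A set $S\subseteq V(G)$ is \emph{$(q,k)$-unbreakable} in $G$ if $\min(|A\cap S|,|B\cap S|)\leq q$ for all separations $(A,B)$ of $G$ of order at most $k$.
\end{definition}

In~\cite{CLPPS19}, both $q$ and the adhesion sizes are exponential in $k$. Cygan, Komosa, Lokshtanov, Pilipczuk, Pilipczuk, Saurabh, and Wahlstr\"om brought both down to $k$. Their main theorem is the following; adhesions and compactness are defined in Section~\ref{s:prelim}.

\begin{theorem}[\cite{CKL21}]\label{thm:main}
There is a deterministic algorithm that takes an $n$-vertex graph $G$ and an integer $k\geq 0$, runs in time $2^{\Oh(k\log k)}n^{\Oh(1)}$, and returns a rooted compact tree decomposition of $G$ in which
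\begin{enumerate}
\item each adhesion has at most $k$ vertices;
\item each bag is $(i,i)$-unbreakable in $G$ for all $1\leq i\leq k$.
\end{enumerate}
\end{theorem}

Later constructions are faster in one respect and give something up in another. Korhonen~\cite{Kor25} obtains both properties, as a consequence of a stronger one, in time that is linear in the size of the graph but has parametric factor $k^{\Oh(k^2)}$. Anand et al.~\cite{ALLLS25,ALLS26} come close to linear time with randomized algorithms that lose constant factors in adhesion and unbreakability. Kumabe~\cite{Kum26} and Anand, Kipouridis, and W\k{e}grzycki~\cite{AKW26} reach time $2^{\Oh(k)}n^{\Oh(1)}$, with adhesions of size $2k$ and with unbreakability only against edge cuts. To our knowledge, the original proof has remained the only one of Theorem~\ref{thm:main} as stated.

\paragraph*{Our results}
We give a simpler, self-contained proof of Theorem~\ref{thm:main}. The proof in~\cite{CKL21} has three parts, each of which is replaced or removed.
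\begin{itemize}
\item The refinement step of~\cite{CKL21} is analyzed with two potentials and a cleanup procedure, and needs a separate argument for bags that are duplicated without shrinking. Here there is one potential, no cleanup, and no such argument.
\item The search for a separation that breaks a bag passes to the torso, proves a connectivity property of minimal solutions, and applies derandomized color coding in two separate cases. Here it is one branching rule, justified by one exchange argument.
\item A final iterative procedure, with a potential of its own, makes the decomposition compact. Here every decomposition is compact as soon as it is built.
\end{itemize}
The applications in~\cite{CKL21} use the theorem as a black box, and we do not revisit them.

\paragraph*{Our techniques}
We keep the outer loop of~\cite{CKL21}: start from a single bag, and refine the decomposition as long as some bag is broken by a small separation. This is an algorithmic form of the proof by Bellenbaum and Diestel~\cite{BD02} of Thomas's theorem on lean decompositions~\cite{Tho90}; see Carmesin et al.~\cite{CDHH14} for the version with bounded adhesion. The counting of disjoint paths that keeps the adhesions small (Claim~\ref{cl:adhesion}) is also due to Bellenbaum and Diestel. We carry out the refinement by the usual top-down recursion on connected components, as in~\cite{CLPPS19}. Korhonen and Lokshtanov~\cite{KL23} also rebuild a decomposition component by component around a new separator.

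The first change is the potential. For a convex function $F$, we add up $F$ over the sizes of the bags and \emph{subtract} $F$ over the sizes of the adhesions. A node then pays only for the vertices it introduces, so splitting it into several nodes with no larger adhesions does not raise the total. Expressions of this form are familiar from junction trees~\cite{Lau96}. For $F(s)=2^s-1$, the expression counts the nonempty cliques of the chordal graph obtained by completing every bag. To bound the number of steps we make $F$ linear above $2k+1$, a threshold borrowed from~\cite{CKL21}.

The second change is the search. We grow two subsets of a bag, meant to lie on the two sides of an unknown separation. As long as they can be joined by disjoint paths, these paths point to at most $k^2$ candidates for the next vertex of each subset. Branching has been used for related searches by Korhonen~\cite{Kor25}, in graphs that are already unbreakable, and by Anand et al.~\cite{ALLS26}, together with important separators. Our rule needs neither. Its proof moves a separator out of a region and onto the boundary, as is done in~\cite{Kor25,ALLS26} for well-linked regions. Here the paths take the place of well-linkedness.

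\section{Preliminaries}\label{s:prelim}

Throughout, $G$ has $n$ vertices and $m$ edges. For $D\subseteq V(G)$, we write $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$. Components are identified with their vertex sets. A path may consist of one vertex, and disjoint means vertex-disjoint.

\paragraph*{Disjoint paths}
We use Menger's theorem in the form given by the augmenting path algorithm of Ford and Fulkerson~\cite{FF62}.

\begin{theorem}[Menger]\label{thm:menger}
Given nonempty sets $Z_1,Z_2\subseteq V(G)$, possibly overlapping, one can find in time $\Oh(|Z_1|(n+m))$ a separation $(A,B)$ with $Z_1\subseteq A$ and $Z_2\subseteq B$, together with $|A\cap B|$ disjoint paths from $Z_1$ to $Z_2$.
\end{theorem}

Each of these paths meets $A\cap B$, and by counting it does so exactly once. It splits at that vertex into a path of $G[A]$ and a path of $G[B]$.

\paragraph*{Tree decompositions}
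A \emph{tree decomposition} $(T,\beta)$ of $G$ consists of a tree $T$ and a \emph{bag} $\beta(t)\subseteq V(G)$ for each node $t$. Every edge of $G$ must lie within a bag, and for every vertex, the nodes whose bags contain it must form a nonempty subtree. The \emph{adhesion} of an edge $e=st$ of $T$ is $\adh(e)=\beta(s)\cap\beta(t)$. Two standard facts follow from the definition.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $D\neq\emptyset$ and $G[D]$ is connected, then the nodes whose bags meet $D$ form a subtree of $T$.
\item\label{T2} A path of $G$ that meets bags on both sides of an edge $e$ of $T$ meets $\adh(e)$.
\end{enumerate}

When $T$ is rooted, $\adh(t)$ denotes the adhesion of the edge from $t$ to its parent, and is empty for the root. Let $\gamma(t)$ be the union of the bags in the subtree rooted at $t$, and let $\alpha(t)=\gamma(t)\setminus\adh(t)$. The decomposition is \emph{compact} if, at each node $t$ other than the root, $G[\alpha(t)]$ is connected and $N(\alpha(t))=\adh(t)$.

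\section{Constructing the decomposition: Proof of Theorem~\ref{thm:main}}

Fix $G$ and $k$. The following notion corresponds to the single bag lean witnesses of~\cite{CKL21}.

\begin{definition}
A \emph{witness} for $S\subseteq V(G)$ is a separation $(A,B)$ of order at most $k$ such that both $|A\cap S|$ and $|B\cap S|$ exceed $|A\cap B|$. It is \emph{linked} if each of $G[A]$ and $G[B]$ contains $|A\cap B|$ disjoint paths from $A\cap B$ to $S$.
\end{definition}

A set with no witness is $(i,i)$-unbreakable for all $i\leq k$. We first show how to use a linked witness, and then how to find one.

\subsection{Refinement step}

Put $w(j)=2^{\min(j,\,2k+1)}$ and $F(s)=w(0)+\dots+w(s-1)$, so that $F(0)=0$. The \emph{potential} of a tree decomposition is
\[
\Pot(T,\beta)=\sum_{t\in V(T)}F(|\beta(t)|)-\sum_{e\in E(T)}F(|\adh(e)|).
\]
This definition does not involve a root. For any choice of root, $\Pot$ is the sum over all nodes of
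\[
\cost(t)=F(|\beta(t)|)-F(|\adh(t)|)\geq 0.
\]
We need two properties of $F$.

\begin{lemma}\label{lem:F}
The following hold for nonnegative integers.
\begin{enumerate}[label=(\alph*)]
\item If $a_1,\dots,a_h\leq a$ and $b_1+\dots+b_h\leq b$, then $\sum_{j=1}^h\bigl(F(a_j+b_j)-F(a_j)\bigr)\leq F(a+b)-F(a)$.
\item If $p,q<s$ and $p+q\leq s+2k$, then $F(p)+F(q)<F(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the right side is $w(a)+\dots+w(a+b-1)$. Take disjoint blocks of $b_1,\dots,b_h$ consecutive terms in this sum. As $w$ is nondecreasing, the $j$th block sums to at least $F(a_j+b_j)-F(a_j)$.

For (b), assume $p\leq q$. Evaluating $F(p)$ and using $s-q\geq\max(1,p-2k)$, we get
\[
F(p)=\max(1,p-2k)\cdot w(p)-1<(s-q)\cdot w(q)\leq F(s)-F(q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:refine}
Let $(T,\beta)$ be a tree decomposition of $G$ with adhesions of size at most $k$, and let $(A,B)$ be a linked witness for a bag $\beta(r)$. From these one can compute in polynomial time a rooted compact tree decomposition $(T',\beta')$ of $G$ with at most $n+1$ nodes, adhesions of size at most $k$, and $\Pot(T',\beta')<\Pot(T,\beta)$.
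\end{lemma}
\begin{proof}
Root $T$ at $r$, and write $S=\beta(r)$ and $X=A\cap B$. For a nonempty connected set $D$, let $\tp(D)$ be the highest node of $T$ whose bag meets $D$. By~\ref{T1}, it is an ancestor of all nodes whose bags meet $D$. Put $Y_D=D\cap\beta(\tp(D))$.

We build $(T',\beta')$ from the top down. The root has bag $X$, and its children are the components of $G-X$. Every other node is a connected set $D$. Its bag is $N(D)\cup Y_D$, and its children are the components of $G[D\setminus Y_D]$. The sets $Y_D$ are nonempty and partition $V(G)\setminus X$, so there are at most $n+1$ nodes and the construction takes polynomial time.

For every non-root node $D$, the set $N(D)$ lies both in its own bag and in the bag of its parent, while $D$ avoids the latter. Siblings are disjoint and nonadjacent. Hence, by induction on $|D|$, the subtree rooted at $D$ is a tree decomposition of $G[D\cup N(D)]$, and in the same way $(T',\beta')$ is a tree decomposition of $G$. In it we have $\adh(D)=N(D)$ and $\alpha(D)=D$, so it is compact. Note also that each $D$ lies in $A\setminus B$ or in $B\setminus A$.

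\begin{claim}\label{cl:adhesion}
Let $D$ be a non-root node of $T'$ and let $t=\tp(D)$. If $t=r$, then $N(D)\subseteq X$. Otherwise, $|N(D)|\leq|\adh(t)|$.
\end{claim}
\begin{proof}
Any $u\in N(D)\setminus X$ belongs to $Y_C\subseteq\beta(\tp(C))$ for some proper ancestor $C$ of $D$ in $T'$. Since $D\subseteq C\setminus\beta(\tp(C))$, the node $\tp(C)$ is a proper ancestor of $t$ in $T$. In particular, there is no such $u$ when $t=r$.

Now let $t\neq r$, and assume by symmetry that $D\subseteq A\setminus B$. We assign a path to each $u\in N(D)$. If $u\in X$, we take its path to $S$ in $G[B]$, given by linkedness. If $u\notin X$, we take the one-vertex path $u$, which lies in $A\setminus B$. These paths are disjoint. Each starts in $\gamma(t)$, because $u$ shares a bag of $T$ with a vertex of $D$. Each ends in the bag of a proper ancestor of $t$. By~\ref{T2}, they all meet $\adh(t)$.
\cqed\end{proof}

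Thus the new adhesions have size at most $k$. To compare the potentials, we group the non-root nodes $D$ of $T'$ according to $\tp(D)$. Recall that
\[
\cost(D)=F(|N(D)|+|Y_D|)-F(|N(D)|).
\]

Consider the group of a node $t\neq r$. Its sets $Y_D$ are disjoint subsets of $\beta(t)$, and they avoid $\adh(t)$ by the definition of $\tp(D)$. By Claim~\ref{cl:adhesion} and Lemma~\ref{lem:F}(a), the whole group costs at most $F(|\beta(t)|)-F(|\adh(t)|)=\cost(t)$.

For the group of $r$, put $p=|X|+|S\setminus B|$ and $q=|X|+|S\setminus A|$. The members $D\subseteq A\setminus B$ have $N(D)\subseteq X$, and their sets $Y_D$ are disjoint subsets of $S\setminus B$. By Lemma~\ref{lem:F}(a), they cost at most $F(p)-F(|X|)$ in total. Likewise, the members $D\subseteq B\setminus A$ cost at most $F(q)-F(|X|)$. The root of $T'$ costs $F(|X|)$, so together with this group it costs at most $F(p)+F(q)$.

Since $(A,B)$ is a witness, $p=|S|+|X|-|B\cap S|<|S|$, and similarly $q<|S|$. Since $S\setminus B$ and $S\setminus A$ are disjoint, $p+q\leq|S|+2k$. Lemma~\ref{lem:F}(b) now gives $F(p)+F(q)<F(|S|)=\cost(r)$. Summing over all groups yields $\Pot(T',\beta')<\Pot(T,\beta)$.
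\end{proof}

\subsection{Finding a witness}

\begin{lemma}\label{lem:find}
Let $S\subseteq V(G)$ be such that $|N(D)|\leq k$ for each component $D$ of $G-S$. In time $2^{\Oh(k\log k)}|S|^2(n+m)$ one can find a linked witness for $S$, or conclude that $S$ has no witness at all.
\end{lemma}
\begin{proof}
The procedure $\Grow(Z_1,Z_2)$ takes two subsets of $S$, possibly overlapping, of the same size $\ell\leq k+1$.
\begin{enumerate}
\item Apply Theorem~\ref{thm:menger} to $Z_1$ and $Z_2$. If it gives fewer than $\ell$ paths, then its separation is a linked witness for $S$. Output it and stop the whole search.
\item Otherwise, each vertex of $Z_1$ starts one of the $\ell$ paths, and each vertex of $Z_2$ ends one. If $\ell=k+1$, return from this call.
\item\label{step:branch} For each $z\in Z_1$ whose path has more than one vertex, let $z'$ be the next vertex of $S$ on this path. If there are vertices between $z$ and $z'$, they lie in one component of $G-S$. Let $U_1$ be the union of the components that arise in this way, and put
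\[
W_1=\bigl(N(U_1)\cup\{\text{all the vertices }z'\}\bigr)\setminus Z_1\ \subseteq\ S.
\]
Define $W_2$ from $Z_2$ in the same way, with the paths reversed. Call $\Grow(Z_1\cup\{v_1\},Z_2\cup\{v_2\})$ for all $v_1\in W_1$ and $v_2\in W_2$.
\end{enumerate}
We run $\Grow(\{a\},\{b\})$ for all $a,b\in S$. If nothing is output, we report that there is no witness.

In step~\ref{step:branch}, each $z$ contributes to $W_1$ either $z'$ alone or part of the neighborhood of one component, and that neighborhood contains $z'$. Hence $|W_1|,|W_2|\leq k^2$. The recursion has depth at most $k$ and branches into at most $k^4$ calls, which gives the running time.

Suppose that $S$ has a witness. It remains to show that the search outputs something. Fix a witness $(A,B)$ whose separator $X=A\cap B$ has as few vertices outside $S$ as possible. A call is \emph{consistent} if
\[
Z_1\subseteq A,\qquad Z_2\subseteq B,\qquad Z_1\not\subseteq X,\qquad Z_2\not\subseteq X.
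\]
As $|A\cap S|,|B\cap S|>|X|$, one of the initial calls is consistent.

\begin{claim}\label{cl:grow}
If a consistent call reaches step~\ref{step:branch}, then $W_1$ meets $A$ and $W_2$ meets $B$.
\end{claim}
\begin{proof}
By symmetry it suffices to treat $W_1$. Suppose that $W_1\cap A=\emptyset$.

We first check that the path of each $z\in Z_1$ contains a vertex of $X\cap(\{z\}\cup U_1)$. If the path has one vertex, then $z\in Z_1\cap Z_2\subseteq X$. Otherwise $z'\notin Z_1$, as the paths are disjoint, so $z'\in W_1$ and hence $z'\notin A$. Since $z\in A$, the path meets $X$ before it reaches $z'$, that is, in $\{z\}\cup U_1$. Using all $\ell$ paths, and then the path of a vertex of $Z_1\setminus X$, we obtain
\begin{equation}\label{eq:hit}
|X\cap(Z_1\cup U_1)|\geq|Z_1|\qquad\text{and}\qquad X\cap U_1\neq\emptyset.
\end{equation}

Now let
\[
A'=A\setminus U_1,\qquad B'=B\cup U_1\cup Z_1.
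\]
A vertex of $A'\setminus B'$ lies in $A\setminus B$, so it has no neighbor in $B\setminus A$. It has no neighbor in $U_1$ either, because $N(U_1)\cap A\subseteq Z_1$ by our assumption. Thus $(A',B')$ is a separation. Its separator is
\[
X'=\bigl(X\setminus(Z_1\cup U_1)\bigr)\cup Z_1,
\]
and $|X'|\leq|X|$ by~\eqref{eq:hit}. Since $A'\cap S=A\cap S$ and $B'\cap S\supseteq B\cap S$, it is a witness for $S$. But $X'\setminus S=(X\setminus S)\setminus U_1$ is smaller than $X\setminus S$ by~\eqref{eq:hit}, contrary to the choice of $(A,B)$.
\cqed\end{proof}

If a consistent call does not stop the search in its first step, then its $\ell$ disjoint paths all meet $X$, so $\ell\leq k$. The call therefore reaches step~\ref{step:branch}, and by Claim~\ref{cl:grow} one of its recursive calls is consistent. As $\ell$ increases with each call, this cannot go on forever, and the search outputs a linked witness.
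\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain a rooted compact tree decomposition $(T,\beta)$ with at most $n+1$ nodes and adhesions of size at most $k$. Initially it has the single bag $V(G)$.

Every bag $\beta(t)$ satisfies the hypothesis of Lemma~\ref{lem:find}. Indeed, let $D$ be a component of $G-\beta(t)$. By~\ref{T1}, the nodes whose bags meet $D$ lie in one component of $T-t$, which is joined to $t$ by some edge $e$. Each vertex of $N(D)$ lies in $\beta(t)$ and shares a bag with a vertex of $D$, so it belongs to $\adh(e)$ by~\ref{T2}.

In each round we apply Lemma~\ref{lem:find} to all bags. If no bag has a witness, then all bags are $(i,i)$-unbreakable for all $i\leq k$, and we return $(T,\beta)$. Otherwise we have a linked witness for some bag, and we replace $(T,\beta)$ by the output of Lemma~\ref{lem:refine}.

The potential is a nonnegative integer that starts at $F(n)\leq 2^{2k+1}n$ and drops with every replacement. So there are at most $2^{2k+1}n+1$ rounds, each taking time $2^{\Oh(k\log k)}n^{\Oh(1)}$.
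\end{proof}

\section{Conclusions}

We have proved the decomposition theorem of~\cite{CKL21} with its original bounds, using one potential and one branching rule. The question from~\cite{CKL21} of whether the running time can be reduced to $2^{\Oh(k)}n^{\Oh(1)}$ with the same guarantees remains open. In our proof, the factor $\log k$ in the exponent comes only from step~\ref{step:branch} of $\Grow$, where each new vertex is chosen among $k^2$ candidates.

\end{document}
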